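\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\type}{type}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\x}{\mathbf x}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}

\title{Betti numbers for connected sums by counting Koszul ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
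A connected sum joins graded Artinian Gorenstein algebras of equal socle degree into one Gorenstein algebra. We give a short proof of the formula, due to Kleppe and to Altafi et al., for the graded Betti numbers of a connected sum over the ground field. Its Koszul differentials are direct sums of those of the summands except at the two ends, where their ranks are found by counting sets of variables. The formula for fiber products comes out of the same count. We also give a short proof that a connected sum of doublings is a doubling, together with a converse.
\end{abstract}

\maketitle

\section{Introduction}

When two closed oriented manifolds are joined into a connected sum, their cohomology groups add in every degree except the lowest and the highest. Ananthnarayan, Avramov and Moore \cite{AAM} developed a version of this operation for Gorenstein local rings. Iarrobino, McDaniel and Seceleanu \cite{IMS} studied it for graded Artinian Gorenstein (AG) algebras.

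Let $A_1,\dots,A_r$ be AG algebras of socle degree $e$ over a field $K$. Their fiber product over $K$ is formed by identifying their units. Their connected sum is formed by identifying their socles as well.

\begin{question}\label{Q1}
How do the Betti tables of the $A_k$ determine those of the fiber product and the connected sum?
\end{question}

The answer is known. Kleppe \cite[Chapter 3]{K} found the Betti numbers of the connected sum for $e\ge2$, in the language of Macaulay dual generators. He constructs the minimal free resolution for two summands and then argues by induction. Resolutions of fiber products of local rings are treated in \cite{G,CGS}. Altafi, Di Gennaro, Galetto, Grate, Mir\'o-Roig, Nagel, Seceleanu and Watanabe \cite[Theorems 3.13 and 3.15]{A+} answer both parts of the question, the second for $e\ge 3$. They first compute the Betti numbers of a fiber product of polynomial rings. They pass from there to the fiber product of the $A_k$, and then to the connected sum, through long exact sequences in $\Tor$. The last two rows come from the self-duality of Gorenstein resolutions.

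Theorems \ref{thm:FP} and \ref{thm:CS} below recover these formulas, for all $r$ and all $e\ge2$, by linear algebra. A Betti number is a dimension minus the ranks of two Koszul differentials. These ranks add over the summands, except for the differentials leaving degree $0$ or entering degree $e$. In those two cases the rank is the number of subsets of the variables, of a given size, that meet a fixed subset. The proof uses no long exact sequence, no auxiliary resolution, no duality of resolutions and no induction.

Celikbas, Laxmi and Weyman \cite{CLW} resolved connected sums of algebras in one variable by the doubling construction. This suggests a second problem.

\begin{question}\label{Q2}
If each $A_k$ is a doubling of $\tA_k$, must the connected sum be a doubling of the fiber product of the $\tA_k$?
\end{question}

A positive answer is given in \cite[Theorem 4.3]{A+}, by induction and three commutative diagrams. In Theorem \ref{thm:doubling} we obtain it, and its converse, from one equality of colon ideals. That computation is adapted from Endo, Goto and Isobe \cite[Lemma 4.2]{EGI}.

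Section \ref{s:background} collects the definitions and the textbook facts that we use. Section \ref{s:betti} answers Question \ref{Q1}, and Section \ref{s:doubling}, which is independent of it, answers Question \ref{Q2}. Statement numbers from \cite{A+} refer to the arXiv version.

\section{Background}\label{s:background}

The field $K$ is arbitrary. Graded algebras are commutative, finitely generated and nonnegatively graded, with $K$ in degree zero. We write $[M]_j$ for the degree $j$ part of a graded module $M$. We set $\binom ab=0$ unless $0\le b\le a$.

\subsection{Betti numbers and Koszul ranks}
Let $Q=K[X]$, where $X$ is an ordered set of $N$ variables of degree one. A finitely generated graded $Q$-module $M$ has Betti numbers and Poincar\'e series
\[
\beta_{i,j}(M)=\dim_K[\Tor^Q_i(M,K)]_j,\qquad
P^Q_M(t,s)=\sum_{i,j}\beta_{i,j}(M)\,t^is^j .
\]
The numbers $\beta_{i,i+j}(M)$ with $j$ fixed form \emph{row $j$} of its Betti table.

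Let $\Lambda^i$ be the vector space with basis $\epsilon_S$, where $S$ runs over the $i$-element subsets of $X$. The Koszul differentials of $M$ are the maps
\[
\partial_{i,j}\colon\Lambda^i\otimes_K[M]_j\to\Lambda^{i-1}\otimes_K[M]_{j+1},\qquad
\epsilon_S\otimes m\mapsto\sum_{x\in S}\pm\,\epsilon_{S\setminus\{x\}}\otimes xm,
\]
with the usual alternating signs. Denote the rank of $\partial_{i,j}$ by $\rho_{i,j}(M)$. Since the Koszul complex resolves $K$, we have $[\Tor_i^Q(M,K)]_{i+j}\cong\ker\partial_{i,j}/\im\partial_{i+1,j-1}$. This is the standard description of syzygies by Koszul cohomology \cite{Gr}. It gives
\begin{equation}\label{eq:rank}
\beta_{i,i+j}(M)=\binom Ni\dim_K[M]_j-\rho_{i,j}(M)-\rho_{i+1,j-1}(M).
\end{equation}

\subsection{Oriented AG algebras}
A graded Artinian algebra $A$ is Gorenstein of socle degree $e$ if its socle is one-dimensional and lies in degree $e$. Then $[A]_e$ is the socle, $[A]_j=0$ for $j>e$, and the multiplication pairings $[A]_j\times[A]_{e-j}\to[A]_e$ are perfect. To \emph{orient} $A$ is to choose a generator of $[A]_e$, called the Thom class of $A\to K$.

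\subsection{Fiber product}
Let $A_1,\dots,A_r$ be graded algebras with homogeneous maximal ideals $\fm_1,\dots,\fm_r$.

\begin{definition}
The \emph{fiber product} $D=A_1\times_K\dots\times_KA_r$ is the subalgebra of $A_1\times\dots\times A_r$ formed by the tuples whose entries all have the same constant term.
\end{definition}

In other words,
\begin{equation}\label{eq:D}
D=K\oplus\fm_1\oplus\dots\oplus\fm_r,\qquad \fm_k\fm_l=0\ \text{ for }k\ne l .
\end{equation}

\subsection{Connected sum}\label{ss:CS}
Suppose now that the $A_k$ are oriented AG algebras of the same socle degree $e\ge1$, with Thom classes $\tau_k\in\fm_k\subseteq D$.

\begin{definition}
The \emph{connected sum} is
\[
C=A_1\#_K\cdots\#_KA_r=D/(\tau_1+\tau_2,\dots,\tau_1+\tau_r).
\]
\end{definition}

The ideal divided out is a hyperplane of $[D]_e=\bigoplus_k K\tau_k$ that contains none of the $\tau_k$. Hence $D\to C$ is bijective in degrees other than $e$, and its kernel has dimension $r-1$. The space $[C]_e$ is a line spanned by the image of any $\tau_k$, and each $\fm_k$ injects into $C$.

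\subsection{Doubling}\label{ss:doubling}
Let $\tA$ be a Cohen--Macaulay graded algebra with canonical module $\omega_{\tA}$. It satisfies $G_0$ if its localizations at minimal primes are Gorenstein.

\begin{definition}
A graded quotient $A=\tA/I$ of dimension $\dim\tA-1$ is a \emph{doubling} of $\tA$ if $\tA$ satisfies $G_0$ and $I\cong\omega_{\tA}(-d)$ for some integer $d$.
\end{definition}

The \emph{type} of a maximal Cohen--Macaulay module is the dimension of the socle of its reduction modulo a maximal regular sequence. Over a Cohen--Macaulay local ring, a finitely generated module is a canonical module if and only if it is faithful, maximal Cohen--Macaulay and of type one \cite[Proposition 3.3.13]{BH}.

For graded modules over $\tA$, the same conditions characterize the shifts of $\omega_{\tA}$. Indeed, suppose $M$ and $\omega_{\tA}$ become isomorphic at the homogeneous maximal ideal. Then the graded module $\Hom(\omega_{\tA},M)$ is cyclic. A homogeneous generator is an isomorphism at that ideal, and hence an isomorphism.

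\section{Graded Betti numbers of the connected sum}\label{s:betti}

\subsection{Two ranks}

\begin{notation}
The number of $i$-element subsets of $X$ that meet a fixed set of $n$ variables is
\[
c_i(n)=\binom Ni-\binom{N-n}{i}.
\]
\end{notation}

\begin{lemma}\label{lem:ranks}
Let $A$ be a graded quotient of $Q$. Suppose that a set $Y\subseteq X$ of $n$ variables maps to a basis of $[A]_1$ and that the other variables map to zero.
\begin{enumerate}
\item[(a)] For all $i$ we have $\rho_{i,0}(A)=c_i(n)$.
\item[(b)] If $[A]_e=K\tau\neq0$ and the pairing $[A]_1\times[A]_{e-1}\to[A]_e$ is perfect, then $\rho_{i,e-1}(A)=c_{N-i+1}(n)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial_{i,0}(\epsilon_S\otimes1)=\sum_{y\in S\cap Y}\pm\,\epsilon_{S\setminus\{y\}}\otimes y$. The vectors $\epsilon_U\otimes y$ form a basis of the target, and $\epsilon_U\otimes y$ can occur in this sum only when $S=U\cup\{y\}$. So the nonzero images are linearly independent. There is one for each $S$ that meets $Y$.

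(b) Let $(y^*)_{y\in Y}$ be the basis of $[A]_{e-1}$ dual to $Y$. Thus $yy^*=\tau$, and $xy^*=0$ for every variable $x\ne y$. Then $\partial_{i,e-1}(\epsilon_S\otimes y^*)$ equals $\pm\,\epsilon_{S\setminus\{y\}}\otimes\tau$ if $y\in S$, and is zero otherwise. So the image has a basis consisting of the $\epsilon_U\otimes\tau$ with $|U|=i-1$ and $Y\not\subseteq U$. The complements of these sets $U$ are the sets of size $N-i+1$ that meet $Y$.
\end{proof}

For $Y=X$, part (b) says that socle multiples in the Koszul complex are boundaries below homological degree $N$. This fact is familiar from the work of Levin and Avramov \cite{LA}.

\subsection{Any number of summands}
Let $r\ge1$ and split $X$ into disjoint blocks $X_1,\dots,X_r$ of sizes $n_1,\dots,n_r$. Put $R_k=K[X_k]$ and $\x_k=(X_k)$, and let $A_k=R_k/\fa_k$ for a homogeneous ideal $\fa_k\subseteq\x_k^2$. The variables outside $X_k$ act on $A_k$ as zero. In this way each $A_k$, and also the fiber product $D$, is a quotient of $Q$. For $i\ge0$ set
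\begin{equation}\label{eq:b}
b_i=\sum_{k=1}^rc_{i+1}(n_k)-c_{i+1}(N)=(r-1)\binom N{i+1}-\sum_{k=1}^r\binom{N-n_k}{i+1}.
\end{equation}
Below, $\delta$ is the Kronecker symbol.

\begin{theorem}\label{thm:FP}
For $i\ge0$ and $j\ge1$,
\[
\beta_{i,i+j}(D)=\sum_{k=1}^r\beta_{i,i+j}(A_k)+\delta_{j,1}\,b_i .
\]
The only other nonzero Betti number of $D$ is $\beta_{0,0}(D)=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:D}, the positive degree part of $D$ is the direct sum of the $Q$-modules $\fm_k$. Hence
\begin{equation}\label{eq:add}
\dim_K[D]_j=\sum_k\dim_K[A_k]_j,\quad \rho_{i,j}(D)=\sum_k\rho_{i,j}(A_k)\quad\text{for }j\ge1 .
\end{equation}
So for $j\ge1$ every term on the right of \eqref{eq:rank} is additive, except for $\rho_{i+1,0}$ when $j=1$. By Lemma \ref{lem:ranks}(a) and \eqref{eq:b}, we have $\sum_k\rho_{i+1,0}(A_k)-\rho_{i+1,0}(D)=b_i$. This proves the formula. In row $0$ we get $\beta_{i,i}(D)=\binom Ni-c_i(N)=\delta_{i,0}$.
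\end{proof}

\begin{theorem}\label{thm:CS}
Suppose that the $A_k$ are oriented AG algebras of socle degree $e\ge2$, and let $C=A_1\#_K\cdots\#_KA_r$. For $0\le i\le N$ and $1\le j\le e-1$,
\[
\beta_{i,i+j}(C)=\sum_{k=1}^r\beta_{i,i+j}(A_k)+\delta_{j,1}\,b_i+\delta_{j,e-1}\,b_{N-i}.
\]
The only other nonzero Betti numbers of $C$ are $\beta_{0,0}(C)=\beta_{N,N+e}(C)=1$.
\end{theorem}

\begin{proof}
The map $D\to C$ is bijective in degrees below $e$. So in rows $j\le e-1$, the only term on the right of \eqref{eq:rank} that can differ for $C$ and $D$ is $\rho_{i,e-1}$, which occurs in row $e-1$.

Lemma \ref{lem:ranks}(b) applies to $A_k$ with $Y=X_k$. It also applies to $C$ with $Y=X$, because the pairing $[C]_1\times[C]_{e-1}\to[C]_e$ is, up to signs, the orthogonal sum of the pairings of the $A_k$. Using \eqref{eq:add} with $j=e-1\geq 1$, we find
\[
\rho_{i,e-1}(D)-\rho_{i,e-1}(C)=\sum_kc_{N-i+1}(n_k)-c_{N-i+1}(N)=b_{N-i}.
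\]
Together with Theorem \ref{thm:FP}, this gives all rows $j\le e-1$.

Finally, $[C]_j=0$ for $j>e$. So the rows $j>e$ vanish, and
\[
\beta_{i,i+e}(C)=\binom Ni-\rho_{i+1,e-1}(C)=\binom Ni-c_{N-i}(N)=\delta_{i,N}.\qedhere
\]
\end{proof}

It remains to put the result in the forms used in \cite{A+}. The Koszul complex of $A_k$ over $Q$ is the tensor product of its Koszul complex over $R_k$ with an exterior algebra on $X\setminus X_k$ having zero differential. Therefore
\begin{equation}\label{eq:change}
P^Q_{A_k}(t,s)=(1+st)^{N-n_k}\,P^{R_k}_{A_k}(t,s).
\end{equation}

\begin{corollary}[{\cite[Theorem 3.15]{A+}}]\label{cor:tor}
Let $B=Q/\sum_{k\ne l}\x_k\cap\x_l$. Then $\beta_{i,i+1}(B)=b_i$ for all $i\geq 0$. Write $\Tor_i(M)$ for $\Tor_i^Q(M,K)$. If $e\ge3$ in Theorem \ref{thm:CS}, then $[\Tor_i(C)]_{i+j}$ is isomorphic to
\[
\begin{cases}
K&\text{if }(i,j)=(0,0)\text{ or }(N,e),\\[2pt]
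\bigoplus_k[\Tor_i(A_k)]_{i+1}\oplus[\Tor_i(B)]_{i+1}&\text{if }j=1,\\[2pt]
\bigoplus_k[\Tor_i(A_k)]_{i+j}&\text{if }2\le j\le e-2,\\[2pt]
\bigoplus_k[\Tor_i(A_k)]_{i+e-1}\oplus[\Tor_{N-i}(B)]_{N-i+1}&\text{if }j=e-1,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
The monomials involving at most one block form a basis of $B$, so $B=R_1\times_K\dots\times_KR_r$. By \eqref{eq:change}, the Betti table of $R_k$ over $Q$ lies in row $0$. Hence Theorem \ref{thm:FP} gives $\beta_{i,i+1}(B)=b_i$. By Theorem \ref{thm:CS}, the vector spaces in question then have equal dimensions.
\end{proof}

\begin{corollary}\label{cor:series}
Put $b(t,s)=\sum_{i=0}^Nb_it^is^{i+1}$. Under the hypotheses of Theorems \ref{thm:FP} and \ref{thm:CS}, respectively,
\begin{align*}
P^Q_D&=1+b(t,s)+\sum_k\big(P^{R_k}_{A_k}-1\big)(1+st)^{N-n_k},\\
P^Q_C&=1+b(t,s)+t^Ns^{N+e}\big(1+b(t^{-1},s^{-1})\big)\\
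&\qquad+\sum_k\big(P^{R_k}_{A_k}-1-t^{n_k}s^{n_k+e}\big)(1+st)^{N-n_k}.
\end{align*}
\end{corollary}

\begin{proof}
By the case $r=1$ of the theorems, row $0$ of $P^{R_k}_{A_k}$ is $1$, and in the AG case row $e$ is $t^{n_k}s^{n_k+e}$. Multiplication by $1+st$ preserves rows. So by \eqref{eq:change}, the two sums over $k$ record the rows $j\ge1$ and the rows $1\le j\le e-1$, respectively, of the $A_k$ over $Q$. Now apply the theorems.
\end{proof}

\begin{remark}
The Poincar\'e series printed in \cite[Theorem 3.7 and Corollary 3.16]{A+} retain row $e$ of the summands, so their coefficient of $t^Ns^{N+e}$ exceeds one. The $\Tor$ formulas of those theorems are correct, and Corollary \ref{cor:series} gives the series they imply.
\end{remark}

\begin{remark}
Kleppe \cite{K} allows $Q$ to have extra variables that lie in no block and act as zero. In that case, apply Lemma \ref{lem:ranks} to $C$ and $D$ with $Y=X_1\cup\dots\cup X_r$, of size $n<N$. The same proof gives his formula for rows $1,\dots,e-1$, in which $b_i$ is increased by $\binom{N-n}{i+1}$.
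\end{remark}

\begin{example}
Let $A_1=K[x,y,z]/(x^3,y^4,z^4)$ and $A_2=K[u,v]/(u^5,v^5)$, so that $N=5$ and $e=8$. Then $(b_0,\dots,b_5)=(0,6,9,5,1,0)$. Neither summand has Betti numbers in row $1$ or row $7$. So these rows of the connected sum are $(0,6,9,5,1,0)$ and $(0,1,5,9,6,0)$, as in \cite[Table 2]{A+}.
\end{example}

\section{The connected sum as a doubling}\label{s:doubling}

\subsection{A motivating example}
The case treated in \cite{CLW} already shows the argument.

\begin{example}
Let $A_k=K[x_k]/(x_k^{e+1})$ with $\tau_k=x_k^e$, and let $\tA_k=K[x_k]$. The fiber product $\tD$ of the $\tA_k$ lies in $T=\prod_kK[x_k,x_k^{-1}]$. The kernel $I$ of $\tD\to C$ consists of everything of degree greater than $e$, together with a hyperplane in degree $e$ containing no $x_k^e$. A homogeneous element of $T$ is therefore multiplied into $I$ by all the variables exactly when its degree is at least $e$. These elements span a space in which $I$ has codimension one. By the next lemma, $I$ is a shift of $\omega_{\tD}$.
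\end{example}

\subsection{The general case}
We use the classical test for canonical ideals in dimension one; compare \cite{HK}.

\begin{lemma}\label{lem:type}
Let $\tA$ be a one-dimensional Cohen--Macaulay graded algebra with homogeneous maximal ideal $\fn$. Let $f\in\fn$ be a homogeneous nonzerodivisor and put $T=\tA[f^{-1}]$. If $I\subseteq\fn$ is a homogeneous ideal with $\tA/I$ Artinian, then
\[
\type I=\dim_K\,(I:_T\fn)/I\ge1,
\]
and $\type I=1$ if and only if $I$ is isomorphic to a shift of $\omega_{\tA}$.
\end{lemma}

\begin{proof}
The ideal $I$ contains a power of $f$, and $f$ is regular on $I$. So $I$ is faithful and maximal Cohen--Macaulay. Multiplication by $f$ maps $(I:_T\fn)/I$ bijectively onto $(fI:_I\fn)/fI$. This is the socle of the nonzero finite length module $I/fI$. The last assertion is the criterion recalled in \S\ref{ss:doubling}.
\end{proof}

\begin{theorem}\label{thm:doubling}
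Let $A_1,\dots,A_r$ be oriented AG algebras of the same socle degree $e\ge1$. Write $A_k=\tA_k/I_k$, where $\tA_k$ is a one-dimensional Cohen--Macaulay graded algebra. Then the quotient $C=A_1\#_K\cdots\#_KA_r$ of $\tD=\tA_1\times_K\dots\times_K\tA_r$ is a doubling of $\tD$ if and only if each quotient $A_k$ is a doubling of $\tA_k$.
\end{theorem}

\begin{proof}
Let $\fn_k$ be the homogeneous maximal ideal of $\tA_k$, so that $\fn=\bigoplus_k\fn_k$ is that of $\tD$. Choose homogeneous nonzerodivisors $f_k\in\fn_k$. After passing to powers, they have equal degrees. Put $f=(f_1,\dots,f_r)\in\fn$ and $T_k=\tA_k[f_k^{-1}]$.

The ring $\prod_k\tA_k$ is a finite extension of $\tD$. The element $f$ is regular on it and multiplies it into $\tD$. Hence $\tD$ is Cohen--Macaulay of dimension one, and $T=\tD[f^{-1}]$ equals $\prod_kT_k$. No minimal prime contains a nonzerodivisor, so $\tD$ satisfies $G_0$ if and only if every $\tA_k$ does.

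Let $I\subseteq\fn$ be the kernel of $\tD\to D\to C$. The first map has kernel $\bigoplus_kI_k$. By \S\ref{ss:CS}, the second has a kernel of dimension $r-1$ and is injective on each $\fm_k=\fn_k/I_k$. Therefore
\[
\dim_K\Big(I\big/\bigoplus\nolimits_kI_k\Big)=r-1\qquad\text{and}\qquad I\cap T_k=I_k .
\]
For $z=(z_1,\dots,z_r)\in T$ we have $\fn z=\bigoplus_k\fn_kz_k$. This lies in $I$ if and only if $\fn_kz_k\subseteq I\cap T_k=I_k$ for every $k$. Thus
\[
I:_T\fn=\bigoplus\nolimits_k\,(I_k:_{T_k}\fn_k).
\]
Taking dimensions modulo $\bigoplus_kI_k$ and applying Lemma \ref{lem:type}, we get
\[
\type I+(r-1)=\sum\nolimits_k\type I_k .
\]
All the types are positive, so $\type I=1$ if and only if $\type I_k=1$ for every $k$. The last assertion of Lemma \ref{lem:type} finishes the proof.
\end{proof}

\begin{remark}
The idea of computing the colon one component at a time is taken from \cite[Lemma 4.2]{EGI}. There it is used to construct a fractional canonical ideal for a fiber product of two one-dimensional local rings, neither of them regular. Here it is applied to the ideal defining the connected sum.
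\end{remark}

\end{document}
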